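\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\Sym}{\R^{2\times2}_{\rm sym}}
\newcommand{\E}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\JJ}{\mathcal J}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Derivation of a Sadowsky theory for viscoelastic ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74D10, 74K10, 74K20, 35A15, 49J45}
\keywords{Viscoelasticity, inextensible ribbons, Sadowsky functional, dimension reduction, minimizing movements.}

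\begin{document}

\begin{abstract}
We study narrow inextensible plates in Kelvin--Voigt rheology, in Kirchhoff's theory and in the constrained von K\'arm\'an theory, and identify their evolution as the width tends to zero. The limit is a gradient flow of the energy proposed by Sadowsky in 1930. In general it is not a gradient flow, for any metric, of the corrected functional obtained by $\Gamma$-convergence. For all data of finite energy we obtain global generalized solutions by letting first the width and then the time step vanish. For locally analytic data we prove convergence for every ratio of the two parameters, as long as the curvature of the limiting centerline stays away from zero. An example shows that the limits need not commute afterwards.
\end{abstract}

\maketitle

\section{Introduction}

A narrow strip of paper or plastic bends and twists without stretching. Its description as a one-dimensional continuum goes back to {\sc Sadowsky} \cite{Sad} and {\sc Wunderlich} \cite{Wun}, who were interested in the shape of a M\"obius band. They arrived at the energy density $(\kappa^2+\vt^2)^2/\kappa^2$, where $\kappa$ and $\vt$ are the curvature and the twist of the centerline. {\sc Kirby and Fried} \cite{KF} recovered it as a limit in a strong topology, under a lower bound on the curvature. In the topology provided by the energy, however, the rulings of the strip may oscillate. {\sc Freddi, Hornung, Mora, and Paroni} \cite{FHMP16} showed that the $\Gamma$-limit of Kirchhoff's plate energy has the \emph{corrected} density
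\begin{equation}\label{corrected}
\bar Q(\kappa,\vt)=(\kappa^2+\vt^2)^2/\kappa^2\ \text{ if }|\kappa|>|\vt|,\qquad \bar Q(\kappa,\vt)=4\vt^2\ \text{ otherwise}.
\end{equation}
We refer to \cite{FHMP22,Sav} for boundary conditions and anisotropic materials, and to \cite{FHMP18} for von K\'arm\'an plates subject to $\det\nabla^2v=0$.

Dimension reduction for viscoelastic bodies is more recent. {\sc Friedrich and Kru\v z\'ik} \cite{FK} derived von K\'arm\'an plates, and {\sc Neukamm and Richter} \cite{NR} a bending model for rods. {\sc Friedrich and Machill} \cite{FM,FM2} obtained von K\'arm\'an ribbons, under compatibility conditions between elasticity and viscosity. In \cite{FM} they showed, by the method of Sandier and Serfaty \cite{SS}, that the limit is the gradient flow of the $\Gamma$-limit, and that the limits of vanishing width $\eps$ and vanishing time step $\tau$ commute. They left open the case with the constraint $\det\nabla^2v=0$. To our knowledge, no derivation has been given for this case or for Kirchhoff strips.

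We treat both, for arbitrary elastic and viscous tensors $\C_W$ and $\C_R$. The limiting unknown is a curvature tensor $A(t,x)\in\Sym$ with first row $(\kappa,\vt)$. It solves
\begin{equation}\label{flow}
\C_R\partial_tA+\C_WA=M+B,\qquad AB=0,\qquad \det A=\det B=0 .
\end{equation}
Here $M$ contains the bending and twisting moments, which obey the balance laws of a rod, and $B$ is the reaction to the constraint. Where $\kappa\ne0$, this is a gradient flow of Sadowsky's \emph{uncorrected} energy.

We prove that \eqref{flow} has global generalized solutions for all data of finite energy, including M\"obius bands (Theorem \ref{thm:1d}). They arise from the plate model as first $\eps\to0$ and then $\tau\to0$. For locally analytic data, the plate model converges along \emph{every} sequence $(\eps,\tau)\to0$, and also in continuous time, up to the first time at which $\kappa$ degenerates (Theorem \ref{thm:main}). This time interval cannot be enlarged. Moreover, the corrected energy can increase along the limiting evolution, even when the initial data form a recovery sequence (Theorem \ref{thm:ex}). Thus the result of \cite{FM} has no literal analog for inextensible ribbons. That viscosity can suppress oscillations is known in other settings, see \cite{FD}.

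The main difficulty is the following. Turning the rulings of a strip translates its curvature along the edges, and translations are not Lipschitz in $L^2$. Energy bounds therefore do not control the viscous cost of a small rotation, and regularity has to be propagated through an unbounded number of time steps. We do not expect it near the ends of the strip or near jumps of the data. We therefore work in windows of length $2L\eps$ with $L\gg1$, where each time step reduces to an ordinary differential equation with an exponential dichotomy. We continue its solution to a complex domain which shrinks in proportion to the local increment. A Cauchy--Kovalevskaya estimate, with a weighted norm in the spirit of \cite{Caf,Nis}, then shows that most windows lose only a vanishing fraction of their length.

Section \ref{sec:model} introduces the models and the results, and Section \ref{sec:prel} contains preliminaries. Section \ref{sec:fixed} treats a fixed time step, and Section \ref{sec:reg} the propagation of regularity. The main results are proved in Section \ref{sec:proofs}.

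\subsection*{Notation}
We set $I=(0,l)$, $S_\eps=I\times(-\frac\eps2,\frac\eps2)$, and $\|A\|_\eps^2=\frac1\eps\int_{S_\eps}|A|^2$. Functions on $I$ are regarded as functions on $S_\eps$. The \emph{law} of a map on $S_\eps$ is the image of the measure $\eps^{-1}{\rm d}x$. Measures converge \emph{with second moments} if they converge narrowly and their second moments converge. We write
\[
\Gamma=\{A\in\Sym:\det A=0\},\qquad N(\eta)=(1,\eta)\otimes(1,\eta),\qquad g(p)=\int_{-1/2}^{1/2}\frac{{\rm d}\zeta}{1-\zeta p}.
\]
Then $g\ge1$, $g(p)=1+p^2/12+O(p^4)$, and $g(\pm2)=\infty$. We use the convention $0\cdot\infty=0$.

\section{The model and main results}\label{sec:model}

\subsection{The two-dimensional setting}
A \emph{state} $y$ and its \emph{curvature} $A$ are defined in one of two ways.
\begin{itemize}
\item[(K)] $y\in W^{2,2}(S_\eps;\R^3)$ with $\nabla y^T\nabla y={\rm Id}$, and $A_{ij}=\partial_{ij}y\cdot(\partial_1y\times\partial_2y)$. On $\{x_1=0\}$ we require $y=x_2e_2$ and $\nabla y=(e_1|e_2)$.
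\item[(vK)] $y\in W^{2,2}(S_\eps)$ with $\det\nabla^2y=0$, and $A=\nabla^2y$. On $\{x_1=0\}$ we require $y=0$ and $\nabla y=0$.
\end{itemize}
In both cases $\nabla y$ is required to be constant on $\{x_1=l\}$. The \emph{end position} $e(y)=(y,\partial_1y,\partial_2y)(l,0)$ lies in a manifold, namely $\R^3\times SO(3)$ or $\R^3$. We consider two boundary conditions, and call a state \emph{admissible} if it satisfies the chosen one.
\begin{itemize}
\item[(C)] \emph{Clamped end.} We require $e(y)=e_*$ and set $V=0$. We assume that $e_*$ is not attained by a ribbon with $\kappa\equiv0$, in the sense of \eqref{frame} below.
\item[(L)] \emph{Loaded end.} The end is free and is subject to a smooth Lipschitz potential $V(e)$.
\end{itemize}
In (K), the assumption in (C) holds if the distance between the ends is less than $l$. This covers closed bands and M\"obius bands with a straight seam.

Let $Q_S(A)=\C_SA:A$, $S=W,R$, be positive definite quadratic forms on $\Sym$, with $\C_S$ symmetric. The energy and the dissipation distance are given by
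\[
\phi_\eps(y)=\frac1{2\eps}\int_{S_\eps}Q_W(A)+V(e(y)),\qquad \mathcal D_\eps(y,\tilde y)^2=\frac1\eps\int_{S_\eps}Q_R(\tilde A-A).
\]
In (vK) these are, up to the factor $\frac1{12}$, the bending parts of the functionals in \cite{FM}. Given $\tau>0$ and an admissible $y^0_\eps$, let $y^n$ be any minimizer of $\frac1{2\tau}\mathcal D_\eps(y^{n-1},\cdot)^2+\phi_\eps$ among admissible states. Minimizers exist by the direct method. If $\|A^0_\eps\|_\eps$ is bounded, comparison with $y^{n-1}$ gives
\begin{equation}\label{apriori}
\sup_n\|A^n\|_\eps^2+\frac1\tau\sum_n\|A^{n}-A^{n-1}\|_\eps^2\le C .
\end{equation}
We set $A_{\eps,\tau}(t)=A^n$ for $t\in((n-1)\tau,n\tau]$. By \eqref{apriori}, for fixed $\eps$ a subsequence converges weakly in $L^2$ for every $t$ as $\tau\to0$. We call any such limit $A_\eps(t)$ a \emph{continuous solution}. These are the generalized minimizing movements of \cite{AGS}.

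\subsection{Rulings and limiting variables}
For $q=(\kappa,\vt)\in L^1(I;\R^2)$ consider
\begin{equation}\label{frame}
\gamma'=d_1,\qquad d_1'=\kappa d_3,\qquad d_2'=\vt d_3 .
\end{equation}
In (K) we have $d_3=d_1\times d_2$ and $(\gamma,d_1,d_2)(0)=(0,e_1,e_2)$. In (vK) the unknowns are scalars which vanish at $0$, and $d_3=1$. We put $\E(q)=(\gamma,d_1,d_2)(l)$. In case (C), $q$ is \emph{admissible} if $\E(q)=e_*$. In case (L), every $q$ is admissible. The next lemma extends Wunderlich's description to all states.

\begin{lemma}[Rulings]\label{lem:rulings}
For every state there are $\kappa\in L^2(I)$ and a Lipschitz function $\eta$ with $\eta(0)=\eta(l)=0$ and $|\eps\eta'|\le2$ such that $e(y)=\E(\kappa,\kappa\eta)$ and
\begin{equation}\label{ruled}
A\big(s-x_2\eta(s),x_2\big)=\frac{\kappa(s)N(\eta(s))}{1-x_2\eta'(s)},\qquad
\frac1\eps\int_{S_\eps}Q_S(A)=\int_I\kappa^2Q_S(N(\eta))\,g(\eps\eta').
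\end{equation}
Conversely, every such pair $(\kappa,\eta)$ for which the last integral is finite defines a state.
\end{lemma}

We fix one such pair for each state, and write $q=(\kappa,\kappa\eta)$. The segment $x_2\mapsto(s-x_2\eta(s),x_2)$ is the \emph{ruling with label $s$}.

\subsection{Equations of viscoelastic Sadowsky ribbons}
In (K), the balance laws for the moment $(m_1,m_2,m_3)$ and the force $(m_4,m_5,m_6)$ read
\begin{equation}\label{balance}
\begin{aligned}
m_1'&=-m_6-\vt m_3,& m_2'&=\kappa m_3,& m_3'&=\vt m_1-\kappa m_2-m_5,\\
m_4'&=\kappa m_6,& m_5'&=\vt m_6,& m_6'&=-\kappa m_4-\vt m_5 .
\end{aligned}
\end{equation}
In (vK) they are $m_1'=-m_3$ and $m_2'=m_3'=0$. We write both as $m'=\mathcal B(q)m$ and set
\[
\hat m=(m_1,m_2),\qquad M=\begin{pmatrix}m_1&m_2/2\\ m_2/2&0\end{pmatrix}.
\]
Solutions $m$ correspond to covectors $\lambda$ at $\E(q)$ in such a way that
\begin{equation}\label{dual}
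\langle\lambda,D\E(q)\varphi\rangle=\int_I\hat m\cdot\varphi\qquad\text{for all }\varphi,
\end{equation}
see Section \ref{sec:prel}. A \emph{moment field} for $q$ is any solution in case (C), and the solution corresponding to $\lambda=-{\rm d}V(\E(q))$ in case (L).

The cone $\Gamma$ is singular at $0$, and a flat piece of ribbon may start to bend in several ways. We therefore allow for mixtures of trajectories.

\begin{definition}[Solutions]\label{def:sol}
A \emph{generalized solution} with datum $A^0\in L^2(I;\Gamma)$ consists of a measure $\nu$ on $I\times C([0,\infty);\Gamma)$ with first marginal ${\rm d}x$, and of $m\in L^2_{\rm loc}([0,\infty);C(\bar I))$, with the following properties.
\begin{itemize}
\item[(a)] For $\nu$-a.e.\ $(x,A)$, the curve $A$ is locally absolutely continuous, starts at $A^0(x)$, and solves \eqref{flow} with $M=M(t,x)$ for a.e.\ $t$. Moreover, $\partial_tA\in L^2_{\rm loc}([0,\infty);L^2(\nu))$.
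\item[(b)] Let $q(t,x)$ be the mean of $(A_{11},A_{12})(t)$ given $x$. For a.e.\ $t$, $q(t)$ is admissible and $m(t)$ is a moment field for $q(t)$.
\end{itemize}
Solutions on $[0,T]$ are defined in the same way. Such a solution is \emph{regular} if $q$ takes values in a compact subset of $\{\kappa\neq0\}$ and $\nu$-a.e.\ $A(t)=\mathbf A(q(t,x))$, where $\mathbf A(q)=\kappa N(\vt/\kappa)$.
\end{definition}

At $A\in\Gamma\setminus\{0\}$, the condition $AB=0$ says that $B$ is a multiple of the normal $\operatorname{cof}A$. For regular solutions, \eqref{flow} is thus equivalent to
\begin{equation}\label{regflow}
\mathbb G(q)\partial_tq+\nabla U(q)=\hat m,\qquad U=\tfrac12Q_W(\mathbf A),\quad \mathbb G=D\mathbf A^T\C_RD\mathbf A .
\end{equation}
If $Q_W=|\cdot|^2$, then $2U=(\kappa^2+\vt^2)^2/\kappa^2$. In the variables $u=(\kappa,\eta)$ with $\eta=\vt/\kappa$, we write \eqref{regflow} as $\partial_tu=f(u,\hat m)$. The field $f$ is smooth, and affine in $\hat m$.

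\subsection{Main results}
Throughout, $A^0\in L^2(I;\Gamma)$ is such that $q^0=(A^0_{11},A^0_{12})$ is admissible.

\begin{theorem}[Solutions in the one-dimensional setting]\label{thm:1d}\
\begin{itemize}
\item[(i)] {\rm(Global existence)} There is a generalized solution with datum $A^0$. Each generalized solution satisfies
\[
\frac{\rm d}{{\rm d}t}\Big(\frac12\int Q_W(A(t))\,{\rm d}\nu+V(\E(q(t)))\Big)=-\int Q_R(\partial_tA(t))\,{\rm d}\nu .
\]
\item[(ii)] {\rm(Regular solutions)} Let $q^0\in L^\infty$ and $\essinf|\kappa^0|>0$. There is a maximal $T_*\in(0,\infty]$ such that a regular solution exists on $[0,T]$ for all $T<T_*$. It is unique, and every generalized solution agrees with it on $[0,T_*)$. If $T_*<\infty$, then $\liminf_{t\uparrow T_*}\essinf|\kappa(t)|=0$.
\end{itemize}
\end{theorem}

In (ii), $q^0$ may be discontinuous and $\kappa^0$ may take both signs.

\begin{definition}[Locally analytic data]
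States $y^0_\eps$ are \emph{locally analytic} if there are radii $\ell_\eps$ with $\ell_\eps/\eps\to\infty$, sets $I_\eps$ with $|I\setminus I_\eps|\to0$, and a constant $C_0$ with the following property. For $x\in I_\eps$, the functions $\kappa^0_\eps,\eta^0_\eps$ extend holomorphically from $(x-\ell_\eps,x+\ell_\eps)\subset I$ to the disc of radius $\ell_\eps$ around $x$, with modulus at most $C_0$.
\end{definition}

Examples are strips made of cylindrical pieces much longer than $\eps$, joined in an arbitrary way over a small total length. Every datum in Theorem \ref{thm:1d}(ii) is a strong limit of such states, see Remark \ref{rem:data}.

\begin{theorem}[Relation between the two- and one-dimensional systems]\label{thm:main}
Let $y^0_\eps$ be admissible states with $\|A^0_\eps-A^0\|_\eps\to0$.
\begin{itemize}
\item[(i)] {\rm(Global convergence)} Let $\eps_j,\tau_k\to0$. After passing to subsequences, there is a generalized solution with the following property. For every $t\ge0$, the law of $(x_1,A_{\eps_j,\tau_k}(t))$ converges with second moments, as first $j\to\infty$ and then $k\to\infty$, to the law of $(x,A(t))$ under $\nu$.
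\end{itemize}
Assume in addition that $q^0$ is as in Theorem \ref{thm:1d}{\rm(ii)} and that the data are locally analytic. Let $q$ be the regular solution and $T<T_*$.
\begin{itemize}
\item[(ii)] {\rm(Convergence at all scales)} Along every sequence $(\eps,\tau)\to(0,0)$,
\[
\sup_{t\le T}\|A_{\eps,\tau}(t)-\mathbf A(q(t))\|_\eps\to0 .
\]
\item[(iii)] {\rm(Continuous solutions)} All continuous solutions satisfy $\sup_{t\le T}\|A_\eps(t)-\mathbf A(q(t))\|_\eps\to0$.
\end{itemize}
\end{theorem}

We do not know whether (ii) holds for data of finite smoothness. For the last result, let $\bar\phi(q)=\frac12\int_I\bar Q(q)+V(\E(q))$ be the corrected functional, with $\bar Q$ from \eqref{corrected}.

\begin{theorem}[Role of the $\Gamma$-limit and optimality of $T_*$]\label{thm:ex}
Let $Q_W=Q_R=|\cdot|^2$ and consider case {\rm(L)}.
\begin{itemize}
\item[(i)] In both {\rm(K)} and {\rm(vK)} there are $l$, $V$, and data as in Theorem \ref{thm:main}{\rm(ii)} with $\phi_\eps(y^0_\eps)\to\bar\phi(q^0)$, such that $\bar\phi(q(t_1))<\bar\phi(q(t_2))$ for some $t_1<t_2<T_*$.
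\item[(ii)] In {\rm(vK)} there are $V$ and $q^0$ with $T_*<\infty$ for which every generalized solution is given by one smooth curve $A(t)$ up to some time beyond $T_*$. For all small $\delta>0$, no sequence $A_{\eps,\tau}$ with $\tau/\eps^2\to0$ converges strongly to $A$ at both times $T_*\pm\delta$.
\end{itemize}
\end{theorem}

\section{Preliminaries: Rulings and moments}\label{sec:prel}

\begin{proof}[Proof of Lemma \ref{lem:rulings}]
Extend $y$ affinely across the short sides to a longer rectangle $S'$. We use the developability theorem for $W^{2,2}$ isometric immersions and for $W^{2,2}$ solutions of $\det\nabla^2y=0$, see \cite{Pak} and \cite{FJM,Hor}: $\nabla y$ is continuous, and the complement of the open set $O$ where $\nabla y$ is locally constant is a disjoint union of segments, which end on $\partial S'$ and along which $\nabla y$ is constant.

The added parts belong to $O$, so these segments lie in $\bar S_\eps$ and join the long sides. They define $\eta$ on a closed set of labels, to which we add $\eta(0)=\eta(l)=0$. Disjointness gives $\eps|\eta(s)-\eta(s')|\le2|s-s'|$. We interpolate $\eta$ linearly in the gaps, over which $\nabla y$ is constant.

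The map $\Phi(s,x_2)=(s-x_2\eta(s),x_2)$ is a locally bi-Lipschitz homeomorphism of $S_\eps$ with Jacobian $1-x_2\eta'$, and $\nabla y\circ\Phi=(d_1|d_2)(s)$. Hence $d_i\in W^{1,2}(I)$ and $\nabla\partial_iy\circ\Phi=d_i'\otimes(1,\eta)/(1-x_2\eta')$. Symmetry of $\nabla^2y$ gives $d_2'=\eta d_1'$. In (K), orthonormality then shows that $d_1'$ is parallel to $d_3$. This yields \eqref{frame} and \eqref{ruled}. For the converse, define $y\circ\Phi=\gamma+x_2(d_2-\eta d_1)$ and differentiate.
\end{proof}

By \eqref{ruled}, the rows of $A$ are curl-free and $\|q\|_{L^2}\le\|A\|_\eps$. A change of variables gives, for Lipschitz $\psi$,
\begin{equation}\label{mean}
\Big|\int_I\psi q-\frac1\eps\int_{S_\eps}\psi(x_1)(A_{11},A_{12})\Big|\le C\eps\operatorname{Lip}(\psi)\int_I|\kappa|(1+\eta^2)\le C\eps\operatorname{Lip}(\psi)\|A\|_\eps .
\end{equation}
From $M(1,\eta)^T=(m_1+\eta m_2/2,m_2/2)^T$ we also get
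\begin{equation}\label{AM}
|A_{11}||\hat m|\le C|AM|\qquad\text{for }A\in\Gamma .
\end{equation}

We use some standard facts on linear differential equations. The map $\E$ and the fundamental matrix $\mathcal T_q\in C(\bar I)$ of $m'=\mathcal B(q)m$ are smooth functions of $q\in L^1$, with derivatives bounded on bounded sets. They converge if $q$ converges weakly in $L^2$. For $q$ bounded in $L^2$, $\mathcal T_q$ is bounded in $C^{0,1/2}$.

To verify \eqref{dual} in (K), note that a variation $\varphi$ at $x$ rotates the part beyond $x$ about the axis $\varphi_2d_1-\varphi_1d_2$ through $\gamma(x)$. If $\lambda$ consists of a force $\mathbf f$ and a couple $\mathbf m_l$, the work is $\int_I(\varphi_2d_1-\varphi_1d_2)\cdot\mathbf m$, where $\mathbf m=\mathbf m_l+(\gamma(l)-\gamma)\times\mathbf f$. The vector $m=(-\mathbf m\cdot d_2,\mathbf m\cdot d_1,\mathbf m\cdot d_3,\mathbf f\cdot d_1,\mathbf f\cdot d_2,\mathbf f\cdot d_3)$ is the general solution of \eqref{balance}. In (vK), \eqref{dual} follows from $\E(q)=\int_I((l-x)\kappa,\kappa,\vt)$.

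\begin{lemma}[Control of the moments]\label{lem:moments}
Let $q$ be admissible with $\|q\|_{L^2}\le C'$, and let $m$ be a moment field for $q$. In case {\rm(L)} we have $\|m\|_\infty\le C$. In case {\rm(C)} we have
\[
\|m\|_\infty\le C\int_I|\kappa||\hat m| ,
\]
and $D\E(q)$ is onto. The constant $C$ depends on $q$ only through $C'$.
\end{lemma}

\begin{proof}
Case (L) is clear. If the estimate in (C) fails, weak compactness gives an admissible $q$ and a solution $m\not\equiv0$ with $\kappa\hat m=0$. The set $\{\kappa\neq0\}$ has positive measure by the assumption on $e_*$, and $m_1=m_2=0$ on it. The derivative of a Sobolev function vanishes a.e.\ on its zero set. Hence \eqref{balance} gives successively $m_3=0$, $m_6=0$, $m_5=0$, and $m_4=0$ a.e.\ on this set. In (vK) we get $m_3=0$. Thus $m\equiv0$, a contradiction. Surjectivity follows from \eqref{dual}.
\end{proof}

We also use the following multiplier rule \cite[Theorem 6.1.1]{Cla}. Suppose that a locally Lipschitz function is minimized over a closed convex subset of a Banach space, under finitely many $C^1$ equality constraints. Then the minimizer is stationary on that set for a nontrivial linear combination of the function and the constraints, in which the function has a nonnegative coefficient.

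\section{Relation between 2D and 1D at a fixed time step}\label{sec:fixed}

Divide $S_\eps$ into \emph{cells} of length $R\eps$, the last of which may be shorter. A sequence $A_\eps$ is \emph{slow} if, for each fixed $R$, its $\|\cdot\|_\eps$-distance from its cell averages tends to zero. A sequence converging strongly to a function of $x_1$ is slow.

Let $\nu$ be a measure on $I\times\Sym$ with first marginal ${\rm d}x$. An \emph{extension} of $\nu$ is a measure on triples $(x,A,\hat A)$ with $\hat A\in\Gamma$, with marginal $\nu$ and finite second moments. Its \emph{mean} is the mean of $(\hat A_{11},\hat A_{12})$ given $x$. Since
\begin{equation}\label{split}
(\kappa,\vt)=\tfrac12(2\kappa,0)+\tfrac14(2\vt,2\vt)+\tfrac14(-2\vt,2\vt),
\end{equation}
every $q\in L^2$ is the mean of an extension with $|\hat A|\le C|q(x)|$.

\begin{lemma}[Mutual recovery sequence]\label{lem:recovery}
Let $A_\eps$ be slow, and let the law of $(x_1,A_\eps)$ converge to $\nu$ with second moments. Let $\hat\nu$ be an extension with admissible mean $\hat q$. Then there are admissible states such that the law of $(x_1,A_\eps,\hat A_\eps)$ converges to $\hat\nu$ with second moments. Their pairs $(\kappa,\eta)$ are constant on intervals much longer than $\eps$, which cover $I$ up to a set of vanishing measure.
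\end{lemma}

\begin{proof}
As in \cite{Sad}, we join cylinders by flat pieces. Call an extension \emph{simple} if $\hat A$ takes finitely many values $\kappa_jN(\eta_j)$, with uniformly continuous probabilities $p_j(x,A)$. Simple extensions are dense: first discretize $\hat A$, and then approximate the probabilities in $L^1(\nu)$.

Consider a simple extension and a cell with center $x$, on which $A_\eps$ has the average $\bar A$. Split the corresponding interval into pieces of relative lengths $p_j(x,\bar A)$. On the $j$-th piece, let $d$ be the distance from its endpoints, and set
\[
\eta=\eta_j\min\{1,d/(C'\eps)\},\qquad \kappa=\kappa_j\mathbf 1_{\{d\ge C'\eps\}},\qquad C'=1+\max_j|\eta_j| .
\]
By Lemma \ref{lem:rulings} this defines a state. Its curvature is bounded, and it equals $\kappa_jN(\eta_j)$ over the $j$-th pieces, up to a total area fraction $O(1/R)$. As $\eps\to0$ and then $R\to\infty$, the joint law therefore converges to the simple extension, and the end positions converge. This is uniform over convex combinations of finitely many simple extensions. A diagonal argument concludes in case (L).

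In case (C), choose $\varphi_i\in L^2$ with sum zero whose images under $D\E(\hat q)$ are the vertices of a simplex of full dimension. Let $\nu_i$ be extensions with means $\hat q+\varphi_i$. For small $\delta$, the map $a\mapsto\E(\hat q+\delta\sum_ia_i\varphi_i)$ is a homeomorphism of the standard simplex onto a neighborhood of $e_*$. Approximate each $(1-\delta)\hat\nu+\delta\nu_i$ by a simple extension, and apply the construction to the combination with weights $a$. The end position is continuous in $a$ and uniformly close to this homeomorphism. By the Brouwer degree it equals $e_*$ for some $a$. Now let $\delta\to0$ diagonally.
\end{proof}

\begin{rem}[Initial data]\label{rem:data}
Take $A_\eps=A^0$ and the extension with $\hat A=A$. This gives admissible states with $\|\hat A_\eps-A^0\|_\eps\to0$. If $q^0$ is as in Theorem \ref{thm:1d}(ii), their pairs $(\kappa,\eta)$ are bounded outside a set of vanishing measure. Hence they are locally analytic.
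\end{rem}

\begin{proposition}[Convergence of the schemes]\label{prop:fixed}
Fix $\tau>0$ and let $\|A^0_\eps-A^0\|_\eps\to0$. Along a subsequence, the laws of $(x_1,A^0_\eps,\dots,A^n_\eps)$ converge with second moments, for every $n$, to the marginals of a measure $\nu_\tau$ on sequences $(x,A^0,A^1,\dots)$. The means $q^n$ are admissible. For $n\ge1$ there are moment fields $m^n$ for $q^n$ such that, $\nu_\tau$-a.e., $A^n$ minimizes over $\Gamma$ the function
\begin{equation}\label{pointwise}
\hat A\mapsto\frac1{2\tau}Q_R(\hat A-A^{n-1})+\frac12Q_W(\hat A)-M^n(x):\hat A .
\end{equation}
\end{proposition}

\begin{proof}
We argue by induction, showing in addition that $A^n_\eps$ is slow.

\emph{Step 1: Minimality.} After extraction, the laws including $A^n_\eps$ converge narrowly. By \eqref{mean} we have $q^n_\eps\rightharpoonup q^n$, so $q^n$ is admissible. Let $j(A^{n-1},\hat A)$ denote the first two terms in \eqref{pointwise}. Let $J(q)$ be the infimum of $\int j$ over the extensions with mean $q$ of the law of $(x,A^{n-1})$. The functional $J$ is convex, and bounded on bounded subsets of $L^2$ by \eqref{split}. Hence it is locally Lipschitz. Lower semicontinuity, minimality of $y^n$, and Lemma \ref{lem:recovery} give, for admissible $q$,
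\[
\int j(A^{n-1},A^n)\,{\rm d}\nu_\tau+V(\E(q^n))\le\limsup_{\eps\to0}\frac1\eps\int_{S_\eps}j(A^{n-1}_\eps,A^n_\eps)+V(\E(q^n))\le J(q)+V(\E(q)).
\]
The choice $q=q^n$ shows that the second moments converge and that $\nu_\tau$ attains $J(q^n)$. Moreover, $q^n$ minimizes $J+V\circ\E$ among admissible $q$. By the multiplier rule and Lemma \ref{lem:moments}, $\hat m^n\in\partial J(q^n)$ for some moment field $m^n$. Thus $\nu_\tau$ minimizes the integral of \eqref{pointwise} among all extensions. By measurable selection it is concentrated on pointwise minimizers.

\emph{Step 2: Slowness.} Let $\Theta(x,A^{n-1},\hat A)\ge0$ be the excess of \eqref{pointwise} over its minimum on $\Gamma$. It is continuous and has quadratic growth, so $\frac1\eps\int\Theta(x_1,A^{n-1}_\eps,A^n_\eps)\to0$. Suppose that $A^n_\eps$ is not slow. Since $|A^n_\eps|^2$ is equi-integrable, its mean square oscillation is bounded below on a fixed fraction of the cells, for some $R$. By Chebyshev's inequality we can select such cells with the following properties, after rescaling to unit width and extraction: their centers converge, $A^{n-1}_\eps$ converges in $L^2$ to a constant, and $\int\Theta\to0$.

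Write $A^n_\eps=k_\eps\,\mathbf n\otimes\mathbf n$ with $\mathbf n=(\cos\theta_\eps,\sin\theta_\eps)$, where $\tan\theta_\eps=\eta$ on each ruling. On the rescaled cell, $\nabla\theta_\eps$ is parallel to $\mathbf n$ and $|\nabla\theta_\eps|\le2/(1-2|x_2|)$. We may thus assume that $\theta_\eps\to\theta$ locally uniformly, with $\nabla\theta$ parallel to $\mathbf n(\theta)$. The function \eqref{pointwise} is uniformly convex on the line $\R\,\mathbf n\otimes\mathbf n\subset\Gamma$, so $\Theta$ controls the squared distance from the minimizer on this line. Hence $A^n_\eps\to k(\theta)\,\mathbf n\otimes\mathbf n$ in $L^2$ for a smooth function $k$. The limit is curl-free, and its values minimize one fixed function of the form \eqref{pointwise}.

If $0$ is a minimizer, it is the only one, since the lines in $\Gamma$ span $\Sym$. Otherwise $k(\theta)\ne0$ a.e., and $0=\operatorname{curl}(k\,\mathbf n\otimes\mathbf n)=k\,(\mathbf n\cdot\nabla\theta)\,\mathbf n$ gives $\nabla\theta=0$. In both cases the limit is constant, which contradicts the choice of the cells.
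\end{proof}

\section{Propagation of regularity in 2D}\label{sec:reg}

\subsection{Windows}
A \emph{window} is an interval $(x_*-L\eps,x_*+L\eps)\subset I$. We use the coordinates $x_1=x_*+\eps s$, $x_2=\eps\zeta$, and regard $\kappa,\eta,m$ as functions of $s$. Primes now denote derivatives in $s$. With $w=(\kappa,\eta,\eta')$ we have $|\eta'|\le2$ and
\[
A(s-\zeta\eta(s),\zeta)=\Psi(w(s))(\zeta),\qquad \Psi(\kappa,\eta,p)(\zeta)=\frac{\kappa N(\eta)}{1-\zeta p}.
\]
For complex $s$ and $r>0$ put
\[
d(s)=r-|\operatorname{Re}s|-|\operatorname{Im}s|,\qquad \hat d=\min\{1,d\},\qquad \Omega_r=\{d>0\}.
\]
For a real pair $\bar u=(\bar\kappa,\bar\eta)$ let $\bar w=(\bar u,0)$. If $w$ extends holomorphically from $(-r,r)$ to $\Omega_r$, we define
\[
\NN=\NN(w,\bar u,r)=\sup_{\Omega_r}\big(|w-\bar w|+|w'|+|w''|+\hat d^{1/2}|w'''|\big).
\]

In this section we consider one step of the scheme. The new state is marked by a tilde, and $h=\tau+\|\tilde A-A\|_\eps$. For each window, let $\rho^2$ be the integral of $|\tilde A-A|^2$, in the rescaled coordinates, over the union of the old and the new rulings with labels in the window. For disjoint windows,
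\begin{equation}\label{sumrho}
\sum\eps\rho^2\le2\|\tilde A-A\|_\eps^2 .
\end{equation}
Fix a compact set $\mathcal K'\subset\{(\kappa,\eta):\kappa\ne0\}$. We are given disjoint windows, each with a radius $r\in[L/2,L]$ and a pair $\bar u\in\mathcal K'$, and we assume
\begin{equation}\label{H}
\NN\le\delta\ \text{ and }\ \rho\le\delta\ \text{ in each window},\qquad h,\ \ \eps L,\ \ 1/L,\ \ l-\textstyle\sum2\eps r\ \le\delta .
\end{equation}
The number $\delta$ is sufficiently small. It and all constants depend only on the model, on $\mathcal K'$, and on the bound \eqref{apriori}. They do not depend on $\eps$, $\tau$, $L$, or the parameter $K$ below.

\begin{lemma}[Motion of the rulings]\label{lem:real}
In each window, $\|\tilde w-w\|_{L^2(-r,r)}\le C\rho$, and $|\tilde\eta-\eta|\le C_1\rho$ on $[-r,r]$.
\end{lemma}

\begin{proof}
Let $\beta=\tilde\eta-\eta$, and consider $s$ with $|\beta(s)|\le1$. For $\zeta$ in one of the intervals $H=(0,\frac14)$ or $H=(-\frac14,0)$, the point $(s-\zeta\tilde\eta(s),\zeta)$ lies on an old ruling with label $s^*\in(-r,r)$ and $|s^*-s|\le|\beta(s)|$. There $A=\Psi(w(s))(\zeta)+O(\delta|\beta(s)|)$. On $\{\kappa\ne0,\ |p|\le2\}$, the map $\Psi$ is an injective immersion into $L^2(H)$, and it is linear in $\kappa$. Hence $\|\Psi(\tilde w(s))-\Psi(w(s))\|_{L^2(H)}\ge c|\tilde w(s)-w(s)|$. The Jacobian $1-\zeta\tilde\eta'$ is at least $\frac12$ on $H$. Absorbing the error, we obtain
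\[
\int_{\{|\beta|\le1\}}|\tilde w-w|^2\le C\rho^2 .
\]
On the old rulings with labels in $(-1,1)$ there is a point where $|\tilde A-A|\le C\rho$. The new ruling through it has $\tilde\eta=\tilde A_{12}/\tilde A_{11}=\bar\eta+O(\delta)$. So its label lies in $(-2,2)$, and $|\beta|\le\frac12$ there. Since $\beta$ is $4$-Lipschitz, the integral bound prevents $|\beta|$ from reaching $1$. This proves the first claim. The second follows by Sobolev embedding on unit intervals.
\end{proof}

\subsection{The Euler--Lagrange equation}
For parameters $\mu=(\mu_0,\mu_1,\mu_2,\dots)$ let $a(\xi)=Q_R(N(\xi))+\mu_0Q_W(N(\xi))$ and
\[
\alpha(s,\xi,\mu)=a(\xi)^{-1/2}\Big(\int_{-1/2}^{1/2}\C_RA(s-\zeta\xi,\zeta):N(\xi)\,{\rm d}\zeta+\mu_1+\mu_2\xi\Big).
\]
Let $\mathsf p$ be the analytic inverse of $g'/(2g^2)$ near $0$. For $z=(\xi,\pi)$ and $p=\mathsf p(\pi/\alpha^2)$ we set
\[
F(s,z,\mu)=\Big(p,\,-\frac{\alpha\,\partial_\xi\alpha}{g(p)}\Big),\qquad G(s,z,\mu)=\Big(\frac{\alpha}{g(p)\sqrt{a}},\,\xi,\,p\Big).
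\]

\begin{lemma}[Optimality conditions]\label{lem:EL}
Let $r'=r-2C_1\rho$. There is a moment field $m$ for $\tilde q$ with $\tau\|m\|_\infty\le Ch$ and the following properties.
\begin{itemize}
\item[(i)] In each window there is a Lipschitz function $\tilde\pi$ on $[-r',r']$ with $|\tilde\pi|\le C\delta$ such that $\tilde z=(\tilde\eta,\tilde\pi)$ and $\mu=(\tau,\tau m)$ satisfy
\begin{equation}\label{ode}
\tilde z'=F(s,\tilde z,\mu),\qquad \tilde w=G(s,\tilde z,\mu).
\end{equation}
The old state satisfies \eqref{ode} on $(-r,r)$ with $\mu=0$ and $z=(\eta,\frac12\kappa^2Q_R(N(\eta))g'(\eta'))$.
\item[(ii)] Let $I'\subset I$ be the complement of the intervals $\{|s|<r'\}$, and let $S'$ be the union of the new rulings with labels in $I'$. Then
\[
\frac1\eps\int_{S'}Q_R(\tilde A)\le\frac1\eps\int_{S'}Q_R(A)+Ch|I'|^{1/2}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: Variations.} Take $\mu_0=\tau$. On each interval $(-r',r')$ we replace $(\tilde\kappa,\tilde\eta)$ by $(k/\sqrt{a(\xi)},\xi)$, where $\xi=\tilde\eta$ at $\pm r'$ and $|\xi'|\le2$. On $I'$ we multiply $\tilde\kappa$ by a scalar. Write $v=(k,\xi)$, $q(v)=k\,a(\xi)^{-1/2}(1,\xi)$, and $\|v\|^2=\sum\eps\int(k^2+\xi^2+\xi'^2)$. Let $\tilde v$ and $v^\circ$ correspond to the new and the old state. By \eqref{ruled}, these intervals contribute $\JJ+\mathcal S$ to $\frac12\mathcal D_\eps^2+\tau(\phi_\eps-V)$, up to a constant, where
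\[
\JJ(v)=\sum\eps\int\tfrac12k^2g(\xi'),\qquad \mathcal S(v)=-\sum\eps\int k\,b(s,\xi),
\]
and $b$ is $\alpha$ with $\mu_1=\mu_2=0$. We set $\JJ=\infty$ unless $|\xi'|\le2$. Then $\JJ$ is convex and lower semicontinuous, because $k^2/(1-\zeta p)$ is convex in $(k,p)$.

All rulings of a competitor lie between the new rulings through $\pm r'$. By Lemma \ref{lem:real}, they lie in the region covered by the old rulings with $|s|\le r$. There $A-\bar\kappa N(\bar\eta)$ and its first two derivatives in the first variable are $O(\delta)$. We extend $A$ beyond this region with the same bounds. This does not change $\mathcal S$ on competitors, and it makes $b$ a $C^2$ function with bounded derivatives.

The functional $\mathcal D_\eps^2$ is minimal at the old state. For $\tau=0$, stationarity of $\JJ+\mathcal S$ at $v^\circ$ gives the last assertion of (i). For $\tau>0$ we get
\begin{equation}\label{almost}
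|(D\JJ+D\mathcal S)(v^\circ)\varphi|\le C\tau\|\varphi\|\qquad\text{if }\varphi_2(\pm r')=0 .
\end{equation}

\emph{Step 2: The multiplier.} We apply the multiplier rule on the epigraph of $\JJ$. It gives $t_0\ge0$ and a moment field $m$, not both zero, such that all competitors with $\JJ(v)<\infty$ satisfy
\begin{equation}\label{VI}
t_0\big(\JJ(v)-\JJ(\tilde v)+D\mathcal S(\tilde v)(v-\tilde v)\big)\ge\tau\,\ell(v-\tilde v),\qquad \ell(\varphi)=\sum\eps\int\hat m\cdot Dq(\tilde v)\varphi .
\end{equation}
In case (L) we can take $t_0=1$, and $m$ is bounded.

Consider case (C) with $m\ne0$. Let $\bar v$ correspond to $\bar u$, and in each window put
\[
\varphi=\min\{1,r'-|s|\}\,Dq(\bar v)^{-1}\hat m(0)/\|m\|_\infty ,
\]
where $\hat m(0)$ is the value at the center. Lemma \ref{lem:real}, \eqref{H}, the H\"older continuity of $m$, and Lemma \ref{lem:moments} give
\[
\ell(\varphi)\ge\|m\|_\infty^{-1}\int_I|\hat m|^2-C\sqrt\delta\,\|m\|_\infty\ge c\|m\|_\infty .
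\]
Let $\psi=(0,\psi_2)$ be supported within distance $1$ of $\pm r'$, with $\psi_2=\tilde\eta-\eta$ at $\pm r'$ and $|\psi|+|\psi'|\le C\rho$. By \eqref{sumrho}, $\|\psi\|+\|\tilde v-v^\circ\|\le Ch$. We insert $v=v^\circ+\psi+t\varphi$, with small $t>0$, into \eqref{VI}. Convexity and Taylor's formula give
\[
\JJ(v)-\JJ(\tilde v)\le D\JJ(v^\circ)(v-\tilde v)+C(t+h)^2 ,
\]
and we have $\|D\mathcal S(\tilde v)-D\mathcal S(v^\circ)\|\le Ch$. With \eqref{almost} this yields
\[
\tau\|m\|_\infty(ct-Ch)\le Ct_0(t+h)^2 .
\]
Choosing for $t$ a large fixed multiple of $h$, we find $\tau\|m\|_\infty\le Ct_0h$. Thus in all cases we may take $t_0=1$, and the bound on $m$ holds.

\emph{Step 3: Proof of {\rm(i)}.} Set $\alpha_1=\alpha(s,\tilde\eta,\mu)$ and $\alpha_2=\tilde k\,\partial_\xi\alpha(s,\tilde\eta,\mu)$. By \eqref{VI}, in each window $\tilde v$ minimizes $\int\frac12k^2g(\xi')-\alpha_1k-\alpha_2\xi$. Hence $\tilde k=\alpha_1/g(\tilde\eta')$. Near $\bar\eta$, $\alpha$ differs by $O(\delta)$ in $C^1$ from
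\begin{equation}\label{baralpha}
\bar\alpha(\xi)=\bar\kappa\,\C_RN(\bar\eta):N(\xi)\big/\sqrt{Q_R(N(\xi))}.
\end{equation}
By the Cauchy--Schwarz inequality, $\bar\alpha^2$ has a positive maximum at $\bar\eta$. It is nondegenerate, since $N'(\bar\eta)$ is not parallel to $N(\bar\eta)$. Therefore $|\alpha_1|\ge c$ and $|\alpha_2|\le C\delta$.

After eliminating $k$, we see that $\tilde\eta$ minimizes $\int-\alpha_1^2/(2g(\xi'))-\alpha_2\xi$. The function $-1/g$ is convex on $[-2,2]$, as a partial minimum of a convex function. Integrating the last term by parts, we obtain a convex problem for $\xi'$ with a prescribed mean in $(-2,2)$. Its multiplier provides a primitive $\tilde\pi$ of $-\alpha_2$ with
\[
\tilde\pi\in\alpha_1^2\,\partial\big(-\tfrac1{2g}\big)(\tilde\eta')\quad\text{a.e.}
\]
By Lemma \ref{lem:real}, $|\tilde\eta'|\le C\delta$ on a subset of positive measure of each unit interval. There $|\tilde\pi|\le C\delta$, and this bound extends to $[-r',r']$ as $|\tilde\pi'|\le C\delta$. Monotonicity of the subdifferential now gives $\tilde\eta'=\mathsf p(\tilde\pi/\alpha_1^2)$, and \eqref{ode} follows.

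\emph{Step 4: Proof of {\rm(ii)}.} Stationarity with respect to the scalar factor reads
\[
\frac1\eps\int_{S'}\C_R(\tilde A-A):\tilde A+\tau Q_W(\tilde A)=\tau\int_{I'}\hat m\cdot\tilde q\le Ch|I'|^{1/2}.
\]
It remains to use $2\,\C_R(\tilde A-A):\tilde A\ge Q_R(\tilde A)-Q_R(A)$.
\end{proof}

\subsection{Holomorphic continuation}

\begin{lemma}[Estimate for one step]\label{lem:step}
There is a constant $K_0$ such that the following holds in each window. Let $\sigma=\rho+h$ and $K_0\le K\le1/\sigma$. Then $\tilde w$ extends holomorphically to $\Omega_{r-K\sigma}$. Let $\bar u^+=\bar u+\tau f(\bar u,\hat m(0))$ and $\bar w^+=(\bar u^+,0)$. On $\Omega_{r-K\sigma}$ we have
\begin{equation}\label{step}
\Big|\partial_s^j\big((\tilde w-\bar w^+)-(w-\bar w)\big)\Big|\le C\sigma e^{-cd}\,\hat d^{-\gamma_j}+Ch\hat\delta,\qquad \hat\delta=\NN+\sigma+\eps L,
\end{equation}
where $\gamma_0=\gamma_1=\gamma_2=\frac12$, $\gamma_3=\frac32$, and $d$ refers to the radius $r$.
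\end{lemma}

\begin{proof}
\emph{Step 1: The coefficients.} Let $R=r-K\sigma/2$, so that $1\le R\le r'$. Consider $s\in\bar\Omega_R$, $|\zeta|\le\frac12$, and complex $\xi$ with $|\xi-\eta(s)|\le K\sigma/8$. As $|\eta'|\le\delta$, the equation $s^*-\zeta\eta(s^*)=s-\zeta\xi$ has a unique solution with $|s^*-s|\le|\xi-\eta(s)|$, and $d(s^*)\ge d(s)/2$. The formula $A(s-\zeta\xi,\zeta)=\Psi(w(s^*))(\zeta)$ thus continues $F$ and $G$ holomorphically. We restrict them further to $|z-\bar z|,|\mu|\le\delta_1$, where $\bar z=(\bar\eta,0)$ and $\delta\ll\delta_1\ll1$. The equations for the old state persist by the identity theorem.

Set $E_0=E_1=E_2=\NN$, $E_3=\NN\hat d^{-1/2}$, and $E_4=\NN\hat d^{-3/2}$. By the definition of $\NN$ and Cauchy's estimate, $|\partial_s^i(w-\bar w)|\le CE_i$ for $i\le4$. The same holds for $z-\bar z$, where $z$ belongs to the old state. Let $\bar F,\bar G$ be the maps obtained from the constant field $\bar\kappa N(\bar\eta)$ in place of $A$. They do not depend on $s$. In a derivative of order at most four, each term contains at most one factor of order three or more. The chain rule therefore gives, for derivatives in all variables,
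\begin{equation}\label{tame}
|D^i(F-\bar F)|\le CE_{i+1}\quad(i\le3),\qquad |D^i(G-\bar G)|\le CE_i\quad(i\le4).
\end{equation}

\emph{Step 2: The linear problem.} By \eqref{baralpha},
\[
\mathsf L=D_z\bar F(\bar z,0)=\begin{pmatrix}0&12/\bar\alpha^2\\-\frac12(\bar\alpha^2)''&0\end{pmatrix}\Big|_{\bar\eta}
\]
has real eigenvalues $\pm\omega$ with $c\le\omega\le C$. Let $\mathsf e(s)=\exp(-\frac\omega2(R-|\operatorname{Re}s|))$. Suppose that $\Xi$ is holomorphic in $\Omega_R$ and continuous on $\bar\Omega_R$, with $|\Xi|\le a_1\mathsf e+a_2$. Then the problem $Y'=\mathsf LY+\Xi$, $Y_1(\pm R)=b_\pm$, has a unique solution, and
\begin{equation}\label{green}
|Y|\le C(|b_+|+|b_-|+a_1)\,\mathsf e+Ca_2 .
\end{equation}
Indeed, integrate the component with eigenvalue $\pm\omega$ along the segment from $\pm R$ to $s$. On these segments $|{\rm d}s|\le\sqrt2\,|{\rm d}\operatorname{Re}s|$, so the result is bounded by $C(a_1\mathsf e+a_2)$. Then adjust the boundary values with the solutions proportional to $e^{\omega(s-R)}$ and $e^{-\omega(s+R)}$. The same estimate holds on the real interval $[-R,R]$.

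\emph{Step 3: Continuation.} On $[-R,R]$, the pair $X=(Y,\mu)$ with $Y=\tilde z-z$ solves
\begin{equation}\label{system}
Y'=F(s,z+Y,\mu)-F(s,z,0),\qquad \mu'=\eps\,\mathcal B_0\big(G(s,z+Y,\mu)\big)\mu .
\end{equation}
Here the polynomial matrix $\mathcal B_0$ expresses the balance laws and $\mu_0'=0$. We have $|Y_1(\pm R)|\le C_1\rho$ and $|\mu(0)|\le Ch$. With these data we write \eqref{system} as a fixed point equation on $\bar\Omega_R$, using Step 2 for $Y$ and integration from $0$ for $\mu$.

In the supremum norm, the first component has Lipschitz constants $C\delta_1$ in $Y$ and $C$ in $\mu$, by \eqref{tame}. The second has Lipschitz constant $C\eps L$. So the map is a contraction for the norm $\sup|Y|+C'\sup|\mu|$ with a large constant $C'$. It preserves the set $\{|Y|\le C_2\sigma,\ |\mu|\le2|\mu(0)|\}$ for a large constant $C_2$, and we take $K_0\ge8(C_1+C_2)$. The real solution lies in the domain of Step 1, by Lemmas \ref{lem:real} and \ref{lem:EL}. The contraction estimate on $[-R,R]$ shows that it agrees with the holomorphic fixed point. This continues $\tilde w=G(s,z+Y,\mu)$.

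\emph{Step 4: Estimates.} We have $Y'=\mathcal FX$ and $\tilde w-w=\mathcal GX$, where
\[
(\mathcal F,\mathcal G)(s)=\int_0^1D_{z,\mu}(F,G)\big(s,z+tY,t\mu\big)\,{\rm d}t .
\]
These matrices differ by $O(\hat\delta)$ from $(\bar{\mathcal F},\bar{\mathcal G})=D_{z,\mu}(\bar F,\bar G)(\bar z,0)$. Define the constant $\bar X=(\bar Y,\mu(0))$ by $\bar{\mathcal F}\bar X=0$, so that $|\bar X|\le Ch$. Under $\bar G$, the zeros of $\bar F(\cdot,\mu)$ near $\bar z$ correspond to $p=0$ and to the critical points of
\[
(\kappa,\eta)\mapsto\tfrac12Q_R\big(\kappa N(\eta)-\bar\kappa N(\bar\eta)\big)+\tfrac{\mu_0}2Q_W(\kappa N(\eta))-\kappa(\mu_1+\mu_2\eta).
\]
Differentiating at $\mu=0$ and comparing with \eqref{regflow}, we find $\bar{\mathcal G}\bar X=\bar w^+-\bar w$.

Put $P=\sigma\mathsf e+h\hat\delta$ and $P^*=\sigma\mathsf e+h$. We have $|\mu-\mu(0)|+|\mu'|\le C\eps Lh$. The function $Y-\bar Y$ solves the problem of Step 2 with $|b_\pm|\le C\sigma$ and $|\Xi|\le C\hat\delta(|Y-\bar Y|+h)$. By \eqref{green}, the supremum $n_0$ of $|Y-\bar Y|/P$ satisfies $n_0\le C+C\hat\delta n_0$. Consequently,
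\[
|X-\bar X|+|X'|\le CP,\qquad |X|\le CP^*,\qquad |(\tilde w-\bar w^+)-(w-\bar w)|\le CP .
\]
Now differentiate $Y'=\mathcal FX$, $\tilde w-w=\mathcal GX$, and the equation for $\mu$. Using \eqref{tame}, $E_3^2\le E_4$, and $P\le P^*\le1$, we obtain successively for $j=1,2,3$
\[
|X^{(j)}|\le C(P+P^*E_{j+1}),\qquad |\mathcal G^{(j)}|\le C(P+E_{j+1}),\qquad |(\tilde w-w)^{(j)}|\le C(P+P^*E_{j+1}).
\]
Here we pass from $j$ to $j+1$ by the bound $|\mathcal F^{(j)}|\le C(P+E_{j+2})$ for $j\le2$. On $\Omega_{r-K\sigma}$ we have $\mathsf e\le e^{-\omega d/4}$. Where $d\ge1$ we use $E_{j+1}\le\hat\delta$, and where $d\le1$ we use $h\le\sigma\le C\sigma e^{-cd}$. This gives \eqref{step}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Solutions in 1D}

\begin{proof}[Proof of the energy identity and of Theorem \ref{thm:1d}{\rm(ii)}]
Along a generalized solution, $B:\partial_tA=0$ a.e. Indeed, $\partial_tA$ is tangent to $\Gamma$ where $A\ne0$, and it vanishes a.e.\ where $A=0$. Hence
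\begin{equation}\label{power}
Q_R(\partial_tA)+\C_WA:\partial_tA=M:\partial_tA,\qquad |\partial_tA|\le C(|A|+|m|).
\end{equation}
Integration with respect to $\nu$ and \eqref{dual} give the energy identity. From $AB=0$, \eqref{AM}, Jensen's inequality, and Lemma \ref{lem:moments} we then get
\begin{equation}\label{mbound}
\|m(t)\|_\infty\le C\big(1+\|\partial_tA(t)\|_{L^2(\nu)}\big).
\end{equation}

For a regular solution, $m(t)$ is determined by $q(t)$. This is clear in case (L). In case (C), the condition $D\E(q)\partial_tq=0$ means
\[
D\E\,\mathbb G^{-1}D\E^*\lambda=D\E\,\mathbb G^{-1}\nabla U .
\]
The matrix on the left is invertible by Lemma \ref{lem:moments}, uniformly for admissible $q$ with values in a compact subset of $\{\kappa\ne0\}$. Thus \eqref{regflow} is a smooth differential equation on an open subset of $L^\infty(I;\R^2)$, and it preserves admissibility. This gives local existence and uniqueness.

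By \eqref{power} and \eqref{mbound}, $A$ is bounded on bounded time intervals. So the solution can be continued as long as $|\kappa|$ stays away from zero. Finally, \eqref{power} shows that all curves of a generalized solution stay uniformly close to $A^0(x)$ for a short time. They then solve \eqref{regflow}, and so they are determined by $x$. Hence the solution is regular for a short time, and the claim follows by continuation.
\end{proof}

\subsection{Passage from 2D to 1D: global convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)}]
By Remark \ref{rem:data}, this also proves existence in Theorem \ref{thm:1d}(i). After a diagonal extraction, Proposition \ref{prop:fixed} applies for every $\tau=\tau_k$. It remains to let $\tau\to0$, and it suffices to do so on an interval $[0,T]$.

\emph{Step 1: Discrete relations.} Let $Z^n=(A^n-A^{n-1})/\tau$ and $B^n=\C_RZ^n+\C_WA^n-M^n$. By minimality, $B^n$ is normal to $\Gamma$ if $A^n\ne0$, and $B^n=0$ if $A^n=0$. Together with $\det A^n=\det A^{n-1}$ and comparison with $A^{n-1}$, this gives
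\begin{equation}\label{disc}
\begin{gathered}
A^nB^n=0,\qquad \det B^n=0,\qquad \operatorname{cof}(A^n+A^{n-1}):Z^n=0,\\
M^n:Z^n\ge\tfrac12Q_R(Z^n)+\C_WA^{n-1}:Z^n .
\end{gathered}
\end{equation}
The bound \eqref{apriori} passes to $\nu_\tau$. As for \eqref{mbound}, we get $\sum_{n\tau\le T+\tau}\tau\|m^n\|^2_\infty\le C$. From $B^n:A^n=0$ we obtain $Q_R(A^n)^{1/2}\le Q_R(A^{n-1})^{1/2}+C\tau\|m^n\|_\infty$, and so
\begin{equation}\label{dom}
|A^n|\le C(1+|A^0(x)|).
\end{equation}
In case (C), a Taylor expansion of $\E(q^{n-1})=\E(q^n)$ gives
\begin{equation}\label{nowork}
\sum_n\tau\Big|\int M^n:Z^n\,{\rm d}\nu_\tau\Big|\le C\max_n\|m^n\|_\infty\sum_n\|q^n-q^{n-1}\|_{L^2}^2\le C\sqrt\tau .
\end{equation}

\emph{Step 2: Compactness.} Interpolate the sequences $A^n$ affinely, and $Z^n$, $m^n$ by step functions. By \eqref{apriori}, a subsequence of $\nu_\tau$ converges narrowly to a measure $\nu$ on $I\times C([0,T];\Gamma)$, with $\partial_tA\in L^2({\rm d}t\otimes\nu)$. By \eqref{dom}, the laws at each time converge with second moments. The means converge weakly for each $t$ and are equicontinuous in time. Hence $q(t)$ is admissible, and the fundamental matrices converge uniformly in $(t,x)$.

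Let $\Lambda$ denote the value of the discrete moment field at $x=0$. After a further extraction, the joint law of $(t,\Lambda,x,A,Z)$ under ${\rm d}t\otimes\nu_\tau$ converges to a measure $\Sigma$. Since $\Lambda$ depends only on $t$, the marginal in $(t,\Lambda,x,A)$ is the product of a measure in $(t,\Lambda)$ and $\nu$. Let $\bar\Lambda(t)$ be the mean of $\Lambda$ given $t$, and set $m(t)=\mathcal T_{q(t)}\bar\Lambda(t)$. Integration by parts in time shows that the mean of $Z$ given $(t,x,A)$ is $\partial_tA(t)$.

Write $M(\Lambda)$ for the matrix associated with $\mathcal T_{q(t)}(x)\Lambda$. The relations \eqref{disc} are closed. They hold $\Sigma$-a.e.\ with $A(t)$ in place of $A^{n-1}$ and $A^n$, and with $Z$ and $M(\Lambda)$ in place of $Z^n$ and $M^n$. It therefore suffices to prove that $\Lambda=\bar\Lambda(t)$ and $Z=\partial_tA(t)$.

\emph{Step 3: Absence of oscillations in time.} We claim that
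\begin{equation}\label{sign}
\int M(\Lambda-\bar\Lambda):Z\,{\rm d}\Sigma\le0 .
\end{equation}
In case (L) the moment fields converge uniformly, so $\Lambda=\bar\Lambda$. In case (C), the negative part of $M^n:Z^n$ is equi-integrable by \eqref{disc} and \eqref{dom}. Thus \eqref{nowork} gives $\int M(\Lambda):Z\,{\rm d}\Sigma\le0$. Moreover, $\int M(\bar\Lambda):Z\,{\rm d}\Sigma=\iint\hat m\cdot\partial_tq=0$, since $\E(q(t))$ is constant. This proves \eqref{sign}.

Now condition on $(t,x,A)$. If $A(t)\ne0$, then $Z=\Pi(M(\Lambda)-\C_WA)$, where the tangent vector $\Pi H$ is defined by requiring that $\C_R\Pi H-H$ be normal to $\Gamma$ at $A(t)$. By the product structure, the conditional mean of the integrand in \eqref{sign} equals that of $Q_R(\Pi M(\Lambda-\bar\Lambda))$. If $A(t)=0$, then $\partial_tA(t)=0$ a.e., and by \eqref{disc} the conditional mean is at least that of $\frac12Q_R(Z)$.

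Both contributions must vanish. Thus $Z=0$ on $\{A(t)=0\}$, and $A(t)M(\Lambda-\bar\Lambda)=0$ a.e. In case (C), \eqref{AM}, the product structure, and Lemma \ref{lem:moments} now give $\Lambda=\bar\Lambda$. Hence $Z$ is a function of $(t,x,A)$, and it equals $\partial_tA(t)$.
\end{proof}

\subsection{Passage from 2D to 1D: arbitrary scales}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii),(iii)}]
It suffices to prove (ii) along a subsequence. Let $u=(\kappa,\eta)$ describe the regular solution. For $x$ outside a null set and $t\le T$, it takes values in a compact set $\mathcal K\subset\{\kappa\ne0\}$. Let $\mathcal K'\subset\{\kappa\ne0\}$ be a compact neighborhood of $\mathcal K$. We cut off $f$ outside $\mathcal K'$.

\emph{Step 1: Choice of the windows.} Let $L\to\infty$ so slowly that $\eps L$, $\eps L/\ell_\eps$, and $\tau L^2$ tend to zero, and put $K=L^{1/4}$. Cover $I$, up to a remainder, by disjoint windows. Discard those which do not meet $I_\eps$. In the others, let $\bar u_0$ be the initial value of $(\kappa,\eta)$ at the center, and $r_0=L$. By Cauchy's estimates, $\NN_0=\NN(w_0,\bar u_0,r_0)\to0$ uniformly.

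Since $\|A^0_\eps-A^0\|_\eps\to0$, the step function $\bar u_0$ converges to $u(0,\cdot)$ in measure. After discarding a vanishing total length, each window contains a point $x^\sharp$ outside the null set such that $\bar u_0-u(0,x^\sharp)\to0$ uniformly.

Let $\rho_n$, $h_n$, and $\sigma_n=\rho_n+h_n$ belong to the step from $n$ to $n+1$. We finally discard the windows with $\sum_n\rho_n^2>\tau L^{4/3}$. By \eqref{apriori} and \eqref{sumrho}, their total length is at most $CL^{-1/3}$. In the remaining windows, with sums over $n\tau<T$,
\begin{equation}\label{budget}
\sum h_n\le C,\qquad K\sum\sigma_n\le CL^{11/12},\qquad K\max\sigma_n\le C\sqrt\tau L^{11/12}\to0 .
\end{equation}

\emph{Step 2: Iteration.} As long as \eqref{H} holds and $\bar u_n\in\mathcal K'$, Lemma \ref{lem:EL} provides a moment field $m^{n+1}$. We then set
\[
r_{n+1}=r_n-K\sigma_n,\qquad \bar u_{n+1}=\bar u_n+\tau f\big(\bar u_n,\hat m^{n+1}(x_*)\big),\qquad \NN_{n+1}=\NN(w_{n+1},\bar u_{n+1},r_{n+1}).
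\]
Let $n_*$ be the first index for which $n_*\tau\ge T$ or $\bar u_{n_*}\notin\mathcal K'$ in some window. We claim that the iteration reaches $n_*$, and that $\max_{n\le n_*}\NN_n\to0$ uniformly.

Suppose that it has reached the index $n$, and let $s\in\Omega_{r_n}$. The distances $d_i=d_i(s)$ associated with the radii $r_i$ satisfy $d_i-d_{i+1}=K\sigma_i$. Therefore
\[
\sum_{i<n}\sigma_ie^{-cd_i}\hat d_i^{-\gamma}\le\frac1K\int_{d_n}^\infty e^{-ct}\min\{1,t\}^{-\gamma}\,{\rm d}t .
\]
This is at most $C/K$ for $\gamma=\frac12$, and at most $C\hat d_n^{-1/2}/K$ for $\gamma=\frac32$. Summing \eqref{step}, we obtain
\[
\NN_n\le\NN_0+\frac CK+C\sum_{i<n}h_i(\NN_i+\sigma_i+\eps L).
\]
By \eqref{budget} and Gronwall's lemma, $\NN_n\le C(\NN_0+1/K+\max\sigma_i+\eps L)$, which tends to zero. Also $r_n/L\to1$ by \eqref{budget}. Hence \eqref{H} persists, and the claim follows by induction.

\emph{Step 3: Identification of the limit.} Assume that $n_*\tau\to T'$. By Lemma \ref{lem:EL} and \eqref{apriori}, $\sum_{n\le n_*}\tau\|m^n\|_\infty^2\le C$. Thus the polygons through the points $\bar u_n$ are uniformly H\"older continuous in time. The functions $q^n$ are bounded in $L^2$, and the intervals $\{|s|<r_n\}$ exhaust $I$ in measure. So $q^n$ differs by $o(1)$ in $L^1$ from the step function given by $\bar u_n$, uniformly in $n\le n_*$.

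By the Arzel\`a--Ascoli theorem, the matrices $\mathcal T_{q^n}$ converge uniformly in time and space along a subsequence, to some $\mathcal T(t,x)$. We may also assume that $m^n(0)$ converges weakly in $L^2(0,T')$ to some $\Lambda(t)$. Set $m=\mathcal T\Lambda$, and let $\hat u(t,x,u_0)$ solve $\partial_t\hat u=f(\hat u,\hat m(t,x))$ with initial value $u_0$. This function is continuous in all variables.

Consider any sequence of windows along which $(x_*,\bar u_0)$ converges. Since $f$ is affine in $\hat m$, every uniform limit of the polygons solves this equation. It follows that
\begin{equation}\label{euler}
\max_{n\le n_*}\big|\bar u_n-\hat u(\min\{n\tau,T'\},x_*,\bar u_0)\big|\to0\quad\text{uniformly over the windows.}
\end{equation}
Hence $q^n$ converges in $L^1$, uniformly in time, to the curve described by $\hat u(t,x,u(0,x))$, which takes values in $\mathcal K'$. This curve is admissible, and $m$ is a moment field for it. It is therefore a regular solution, and it agrees with $u$ by Theorem \ref{thm:1d}(ii). By \eqref{euler}, $\bar u_{n_*}=u(T',x^\sharp)+o(1)$, which lies in $\mathcal K'$. So $n_*\tau\ge T$, and $T'=T$.

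\emph{Step 4: Strong convergence.} Let $S^n$ be the union of the rulings of $y^n$ whose labels lie outside the intervals $\{|s|<r_n\}$. Its area is $o(\eps)$. Outside $S^n$, the curvature $A^n$ is bounded. By Steps 2 and 3, it converges in measure to $\mathbf A(q)$, uniformly in time. It remains to show that $e_n=\frac1\eps\int_{S^n}Q_R(A^n)$ tends to zero uniformly.

We have $e_0\to0$ by the strong convergence of the data. Let $S'$ be the set in Lemma \ref{lem:EL}(ii) for the step from $n$ to $n+1$. The curvature $A^{n+1}$ is bounded on $S^{n+1}\setminus S'$, and $A^n$ is bounded on $S'\setminus S^n$. In each window, both sets have rescaled area at most $CK\sigma_n$. Therefore
\[
e_{n+1}\le e_n+C\sum_{\rm windows}\eps K\sigma_n+o(1)\,h_n .
\]
There are at most $C/(\eps L)$ windows, so \eqref{budget} gives $e_n\le e_0+CL^{-1/12}+o(1)$. This proves (ii).

For (iii), use weak lower semicontinuity. For each $\eps$ there is $\tau\le\eps$ such that the error of $A_\eps$ exceeds that of $A_{\eps,\tau}$ by at most $\eps$. Now apply (ii).
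\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
In (vK), the potential $V=-m_1d_1(l)-m_2d_2(l)$ produces a prescribed constant $\hat m$. We take data which do not depend on $x$, and write $A=k\,\mathbf n\otimes\mathbf n$ with $\mathbf n=(\cos\theta,\sin\theta)$. As long as $k>0$, \eqref{flow} reads
\begin{equation}\label{polar}
\dot k+k=m_1\cos^2\theta+m_2\sin\theta\cos\theta,\qquad 2k\dot\theta=-m_1\sin2\theta+m_2\cos2\theta .
\end{equation}

\emph{Step 1: Proof of {\rm(i)}.} Let $\hat m=(-2,2\sqrt3)$ and $q^0=(1,1)$, that is, $k(0)=2$ and $\theta(0)=\pi/4$. Since $\bar Q(q^0)=2U(q^0)$, the data of Remark \ref{rem:data} satisfy $\phi_\eps(y^0_\eps)\to\bar\phi(q^0)$. With $\psi=\pi/3-\theta$, \eqref{polar} becomes
\[
\dot k=-k+1-4\sin^2\psi,\qquad k\dot\psi=-4\sin\psi\cos\psi .
\]
Thus $\psi$ decreases from $\psi_0=\pi/12$ to $0$, and $\frac12\le k\le2$. In particular $T_*=\infty$. The quantity $(ke^t)^4\sin\psi\cos^3\psi$ is conserved. So $\psi=O(e^{-4t})$, and $ke^t\tan\psi$ is decreasing. From $\frac{\rm d}{{\rm d}t}((k-1)e^t)=ke^t\tan\psi\,\dot\psi$ we conclude that
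\[
k=1+c_0e^{-t}+O(e^{-2t}),\qquad c_0\ge1-2\psi_0\tan\psi_0>0 .
\]
For $t>0$ we have $\vt>\kappa>0$, and hence
\[
\bar\phi(q(t))/l=\tfrac12k^2\sin^22\theta-k(1-4\sin^2\psi)=-\tfrac58-\tfrac14c_0e^{-t}+O(e^{-2t}).
\]
This function approaches its limit from below, so there are $t_1<t_2$ as claimed.

In (K) we use the same curve on $[0,T]$ with $T>t_2$. The balance laws \eqref{balance} have the $x$-independent solution $m_3=m_6=0$, $m_5=\vt m_1-\kappa m_2$, $m_4=-\vt m_5/\kappa$. For small $l$, the map $t\mapsto\E(q(t))$ is an embedded arc, because the exponential map of the group of rigid motions is a local diffeomorphism. We choose $V$ smooth with compact support, such that $-{\rm d}V$ corresponds to this $m$ along the arc. Then $q$ is the regular solution. By \eqref{dual}, $\bar\phi(q(t))$ is the same function as before, up to a constant.

\emph{Step 2: Proof of {\rm(ii)}.} Let $\hat m=(0,-1)$. Take the solution of \eqref{polar} which passes through $(k,\theta)=(1,\pi/2)$ at a small time $T_*>0$. There $\dot\theta=\frac12$, so $A_{12}$ changes sign from positive to negative. As long as $A\ne0$, each curve of a generalized solution solves \eqref{polar}. This gives the first assertion.

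Suppose that a sequence with $\tau/\eps^2\to0$ converges at both times $T_*\pm\delta$. Consider disjoint rectangles $(x_*-\frac\eps2,x_*+\frac\eps2)\times(-\frac\eps4,\frac\eps4)$ along $I$, each with its averaged $L^2$-norm $|\cdot|_*$. By \eqref{apriori}, at least half of them satisfy $\sum_n|A^{n+1}-A^n|_*^2\le C\tau$. We select among these one on which the errors at $T_*\pm\delta$ tend to zero. For all steps between these times we then have
\[
|A^n-e_2\otimes e_2|_*\le C\sqrt\delta+o(1).
\]

Let $\xi^n(x)$ be the value of $\eta^n$ on the ruling through $x$. The bound $|\eps\eta'|\le2$ gives $|\xi^n|\le l/\eps$, and $|\xi^n-\eta^n(x_*)|\le1+|\xi^n|/2$ in the rectangle. If $|\eta^n(x_*)|\le2$, then $|\xi^n|\le6$, which is incompatible with the previous estimate for small $\delta$. So $|\eta^n(x_*)|>2$, and $\xi^n$ has the sign of $\eta^n(x_*)$ throughout the rectangle.

Since $A^n_{22}=\xi^nA^n_{12}$, this sign is positive at time $T_*-\delta$ and negative at time $T_*+\delta$. Consider a step at which it changes. On half of the rectangle, $A_{22}\ge\frac12$ both before and after the step. There $A_{12}$ changes by at least $\eps/l$. Thus $\eps^2\le C\tau$, a contradiction.
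\end{proof}

By Theorem \ref{thm:main}(i) and a diagonal argument, other sequences $(\eps,\tau)\to0$ do converge to $A$ at both times $T_*\pm\delta$. In this example the limit beyond $T_*$ therefore depends on the ratio of the time step and the width.

\begin{thebibliography}{99}
\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkh\"auser, 2005.
\bibitem{Caf} R.~E.~Caflisch. A simplified version of the abstract Cauchy--Kowalewski theorem with weak singularities. Bull.\ Amer.\ Math.\ Soc.\ 23 (1990).
\bibitem{Cla} F.~H.~Clarke. \emph{Optimization and Nonsmooth Analysis}. Wiley, 1983.
\bibitem{FHMP16} L.~Freddi, P.~Hornung, M.~G.~Mora, R.~Paroni. A corrected Sadowsky functional for inextensible elastic ribbons. J.\ Elasticity 123 (2016).
\bibitem{FHMP18} L.~Freddi, P.~Hornung, M.~G.~Mora, R.~Paroni. One-dimensional von K\'arm\'an models for elastic ribbons. Meccanica 53 (2018).
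\bibitem{FHMP22} L.~Freddi, P.~Hornung, M.~G.~Mora, R.~Paroni. Stability of boundary conditions for the Sadowsky functional. J.\ Nonlinear Sci.\ 32 (2022).
\bibitem{FK} M.~Friedrich, M.~Kru\v z\'ik. Derivation of von K\'arm\'an plate theory in the framework of three-dimensional viscoelasticity. Arch.\ Ration.\ Mech.\ Anal.\ 238 (2020).
\bibitem{FM} M.~Friedrich, L.~Machill. Derivation of a one-dimensional von K\'arm\'an theory for viscoelastic ribbons. arXiv:2108.05132.
\bibitem{FM2} M.~Friedrich, L.~Machill. One-dimensional viscoelastic von K\'arm\'an theories derived from nonlinear thin-walled beams. arXiv:2204.10032.
\bibitem{FD} G.~Friesecke, G.~Dolzmann. Implicit time discretization and global existence for a quasi-linear evolution equation with nonconvex energy. SIAM J.\ Math.\ Anal.\ 28 (1997).
\bibitem{FJM} G.~Friesecke, R.~D.~James, S.~M\"uller. A hierarchy of plate models derived from nonlinear elasticity by Gamma-convergence. Arch.\ Ration.\ Mech.\ Anal.\ 180 (2006).
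\bibitem{Hor} P.~Hornung. Fine level set structure of flat isometric immersions. Arch.\ Ration.\ Mech.\ Anal.\ 199 (2011).
\bibitem{KF} N.~O.~Kirby, E.~Fried. Gamma-limit of a model for the elastic energy of an inextensible ribbon. J.\ Elasticity 119 (2015).
\bibitem{NR} S.~Neukamm, K.~Richter. Derivation of a bending model for rods from finite viscoelasticity. arXiv:2611.04584.
\bibitem{Nis} T.~Nishida. A note on a theorem of Nirenberg. J.\ Differential Geom.\ 12 (1977).
\bibitem{Pak} M.~R.~Pakzad. On the Sobolev space of isometric immersions. J.\ Differential Geom.\ 66 (2004).
\bibitem{Sad} M.~Sadowsky. Ein elementarer Beweis f\"ur die Existenz eines abwickelbaren M\"obiusschen Bandes und Zur\"uckf\"uhrung des geometrischen Problems auf ein Variationsproblem. Sitzungsber.\ Preuss.\ Akad.\ Wiss.\ (1930).
\bibitem{SS} E.~Sandier, S.~Serfaty. Gamma-convergence of gradient flows with applications to Ginzburg--Landau. Comm.\ Pure Appl.\ Math.\ 57 (2004).
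\bibitem{Sav} G.~Savar\'e. On the Sadowsky functional for anisotropic ribbons. arXiv:2604.20567.
\bibitem{Wun} W.~Wunderlich. \"Uber ein abwickelbares M\"obiusband. Monatsh.\ Math.\ 66 (1962).
\end{thebibliography}

\end{document}
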